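# Markov's problem with congruence conditions is undecidable over the Gaussian integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approximation of complex numbers by Gaussian fractions in prescribed residue classes. We prove that no algorithm decides, given the classes, whether the best constant in Hurwitz's theorem is an integer. Nor does any algorithm decide whether a given residue class contains a fraction whose approximation constant reaches a given bound. So the classical descriptions of the worst approximable irrational and rational numbers have no effective extension to congruence covers of the Picard orbifold. The proof uses seven horospheres tangent to a common geodesic to force an exact ratio between consecutive partial quotients. This lets a continued fraction run a counter machine.

*MSC (2020).* 11J06, 11J70, 03D35, 30F40.
*Key words and phrases.* Approximation constant, Hurwitz constant, Ford spheres, counter machine.

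## 1 Introduction

Let $\mathcal O=\mathbb Z[i]$. A *congruence set* with modulus $n$ is a set $R$ of primitive vectors $(p,q)\in\mathcal O^2$ that is invariant under units and for which membership depends only on $(p,q)\bmod n$. It is given by a finite list of residues. For $x\in\mathbb C$, put $f_x(p,q)=q(p-xq)$. The *approximation constant*
$$C_R(x)=\inf\{\,|f_x(u)| : u\in R,\ f_x(u)\neq0\,\}$$
is the infimum of $|q|^2\,|x-p/q|$ over the admitted fractions other than $x$. The *Lagrange number* of $x\notin\mathbb Q(i)$ and the *Hurwitz constant* of $R$ are
$$L_R(x)=\liminf_{u\in R}|f_x(u)|,\qquad H(R)=\sup_{x\notin\mathbb Q(i)}L_R(x).$$
By *Markov's problem* we mean the task of finding the largest values of $C_R$ and $L_R$ and the numbers that attain them.

Over $\mathbb Z$, with all fractions admitted, the answer is explicit. The Hurwitz constant is $1/\sqrt5$, and the numbers with Lagrange number above $1/3$ are quadratic irrationals indexed by Markov triples [1]. The rationals with approximation constant at least $1/3$ are the Markov fractions and their companions. This classification goes back to Flahive [7]. Springborn [15] obtained it by finding the geodesics of the modular torus that stay furthest from the cusp between their two ends.

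The geometric question makes sense for every cusped hyperbolic orbifold, and it has been answered in many cases. Ford [6] found the Hurwitz constant $1/\sqrt3$ for $\mathbb Z[i]$, and Schmidt [13] proved the Gaussian analogue of Markov's theorem. Congruence conditions were studied by Scott [14], Worley [17] and others. For Hecke groups see [4, 8], and for Bianchi groups see [16]. Hersonsky and Paulin [9] gave a general formula for the Hurwitz constant of a cusp and suggested using it for machine computation.

In this article we show that no general method can give exact answers, even for congruence sets in $\mathbb Z[i]^2$. We know of no earlier undecidability theorem for Hurwitz constants. The closest relatives are Moore's simulation of machines by dynamical systems [11] and the theorem of Blondel and Tsitsiklis on matrix products [3]. We borrow two ideas. Storing counters in the exponents of primes is due to Minsky [10] and Conway [5]. Making a computation reversible and then undoing it is due to Bennett [2] and, for counter machines, to Morita [12].

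Our argument needs hyperbolic dimension three. It leaves open the same problem over $\mathbb Z$ (see Section 5), and it does not settle the uniqueness conjecture for Markov numbers that motivated [15].

## 2 Overview

### 2.1 The undecidability theorems

**Theorem 2.1.** *From any Turing machine one can compute a congruence set $R$ and a positive integer $c$ with the following properties.*

1. *If the machine halts, then $c<H(R)<c+1$.*
2. *If it does not halt, then $H(R)=c$, and no number quadratic over $\mathbb Q(i)$ attains this value.*

*In particular, no algorithm decides whether the Hurwitz constant of a congruence set is an integer.*

**Theorem 2.2.** *From any Turing machine one can compute a congruence set $R$ with modulus $n$ and a positive integer $c$ such that the following statements are equivalent.*

1. *The machine halts.*
2. *Some reduced fraction $x=p/q$ with $(p,q)\equiv(0,1)\pmod n$ has $C_R(x)\ge c$.*

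**Corollary 2.3.**

1. *One can compute a congruence set whose Hurwitz constant is an integer if and only if the uniqueness conjecture for Markov numbers is true.*
2. *If ZFC is consistent, there is an explicit congruence set whose Hurwitz constant is an integer, but not provably so in ZFC.*
3. *No computable function of $(n,R,c)$ bounds the smallest denominator of a fraction as in Theorem 2.2.*

*Proof.* For the first two claims, let the machine search for a counterexample or for a contradiction. For the third, note that $C_R(x)\ge c$ is a finite check for rational $x$, and that $C_R$ is periodic under $n\mathcal O$. A computable bound would therefore decide halting. ∎

### 2.2 Multiplier graphs

The following structure links machines to continued fractions.

**Definition 2.4.** A *multiplier graph* is a finite directed bipartite graph with vertex set $V\sqcup W$, with at least one edge and no two edges on the same pair of vertices, together with:

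- labels $t\colon V\sqcup W\to\mathbb Z/N$, injective on $V$ and injective on $W$;
- a squarefree weight $D_e\geq1$, prime to $5$, for each edge $e$.

The *multiplier* $\lambda_e$ is $D_e^4$ if $e$ points from $W$ to $V$, and $D_e^{-4}$ otherwise.

A *trajectory* is a directed walk $(y_k)$ with positive integers $m_k$ at its inner vertices such that
$$m_k\equiv t(y_{k+1})-t(y_{k-1})\pmod N,\tag{1}$$
and such that $m_{k+1}=\lambda_e m_k$ whenever $e=(y_k,y_{k+1})$ joins two inner vertices. A *periodic* trajectory is doubly infinite, with $(y_k,m_k)$ periodic.

Vertices $y_-\in V$ and $y_+\in W$ are *terminals* if they satisfy the following conditions. Both have label $0$, and they are not adjacent. The only edge at $y_-$ leaves it, and the only edge at $y_+$ enters it. No other edge enters the successor of $y_-$.

**Lemma 2.5 (Machines as graphs).** *From any Turing machine one can compute a multiplier graph $G$ with terminals and a multiplier graph $\widetilde G$ such that the following statements are equivalent.*

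1. *The machine halts.*
2. *$G$ has a trajectory from $y_-$ to $y_+$.*
3. *$\widetilde G$ has a periodic trajectory.*

**Theorem 2.6 (Graphs as congruence sets).**

*(a) From a multiplier graph one can compute $R$ and an integer $c$ as follows. If the graph has a periodic trajectory, then $c<H(R)<c+1$. Otherwise $H(R)=c$, and no quadratic irrational attains this value.*

*(b) From a multiplier graph with terminals one can compute $R$, $n$ and $c$ as follows. There is a trajectory from $y_-$ to $y_+$ if and only if some reduced fraction $x=p/q$ with $(p,q)\equiv(0,1)\pmod n$ has $C_R(x)\geq c$.*

Lemma 2.5 is proved in Section 3 and Theorem 2.6 in Section 4. Together they give Theorems 2.1 and 2.2. The two sections can be read in either order.

### 2.3 Hyperbolic geometry

In the upper half-space $H^3$, the Ford sphere of $u=(p,q)$ touches $\mathbb C$ at $p/q$ and has diameter $|q|^{-2}$. Its signed distance from the vertical geodesic over $x$ is $\log(2|f_x(u)|)$, as in the planar case [15]. Thus $C_R(x)\ge c$ says that this geodesic stays outside the Ford spheres of $R$ after they are enlarged by the factor $2c$. The spheres at its endpoints are exempt.

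We start from all enlarged spheres and remove those that cut certain translates of the geodesic from $0$ to $\infty$. This opens a network of tunnels between cusps. Tunnels correspond to the edges of a multiplier graph and cusps to its vertices. A geodesic that leaves one tunnel winds around a cusp before it enters the next, and this winding is a partial quotient of $x$.

Each tunnel contains a *gate* of seven tangent spheres. Three opposite pairs determine the ratio of the windings at the two ends, up to a bounded additive error. The congruence conditions remove the error. The seventh sphere prevents the geodesic from turning back.

## 3 The algebraic point of view

### 3.1 Reversible counter machines

A *counter machine* has finitely many states and counters $x_1,\dots,x_h\in\mathbb Z_{\ge0}$. Each instruction leads from a source state to a target state. It skips, increments a counter, decrements a positive counter, or tests a counter. A *zero test* can be passed only if the counter is zero, and a *positive test* only if it is positive.

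No instruction enters the initial state or leaves the final state. The machine *halts* if it reaches the final state when started with all counters zero. It is *reversible* if two distinct instructions with a common source, or with a common target, are always a zero test and a positive test on the same counter. Such a machine is deterministic.

From a Turing machine one can compute a reversible counter machine that halts if and only if the Turing machine does [10, 12]. We recall how reversibility is achieved. By inserting skips, arrange that at most two instructions enter each state. Add two counters $g$ and $g'$, with $g'=0$ between steps.

The loop that moves $g$ into $g'$ is reversible, because a test of $g'$ distinguishes the first entry into the loop from later ones. The same holds for the loop that empties $g$, puts $\lfloor g/2\rfloor$ into $g'$, and leaves by one of two exits according to parity. Wherever two instructions merge, run a copy of the first loop on each branch, and then run the second loop backward. This merges the branches reversibly and replaces $g$ by $2g$ or $2g+1$.

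We make two normalizations:

- The machine begins with a skip, followed by a zero test on each counter.
- No instruction has both a shared source and a shared target. To achieve this, replace each test by two consecutive copies.

### 3.2 The graph of a machine

**Vertices and edges.** The states are vertices in $V$, and $y_-$ is the initial state. Replace each instruction from $s$ to $s'$ by a path
$$s\to b\to o\to b'\to s',\qquad b,b'\in W,\quad o\in V.$$
Two instructions with a common source share the edge $s\to b$. Two with a common target share the edge $b'\to s'$. In both cases we call their middle vertices $o$ *twins*. A vertex has at most one twin. Adding an edge from the final state to a new vertex $y_+\in W$ completes $G$.

Take a second copy of $G$ with all edges reversed, and write $\bar y$ for the copy of $y$. Identify $\bar y_\pm$ with $y_\pm$. The result is $\widetilde G$. A copied edge gets the weight of the original, so its multiplier is the inverse. The labels will satisfy $t(\bar y)=-t(y)$.

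**Labels.** Choose distinct primes $p_1,\dots,p_h\equiv1\pmod 8$. Choose integers $\theta(y)$ on the vertices of $G$ that vanish at $y_\pm$ and are otherwise positive and distinct, except that twins get the same value. Put $\theta(\bar y)=-\theta(y)$, and in $\widetilde G$ let
$$\mu(y)=\theta(\text{a successor of }y)-\theta(\text{a predecessor of }y).$$
This is well defined, because two successors or two predecessors of a vertex are twins or copies of twins. It is never zero. If $y$ lacks a successor or a predecessor, put $\mu(y)=1$.

Choose a prime $P>2\max\theta$, different from the $p_j$, modulo which every $\mu(y)$ is a fourth power. Any large prime that splits completely in the field generated by their fourth roots will do. Let $N=Pp_1\cdots p_h$, and define $t$ on $G$ by
$$t(y)\equiv\theta(y)\pmod P,\qquad t(y)\equiv\begin{cases}1&\text{if $y$ is the vertex $o$ of a zero test on }x_j\\0&\text{otherwise}\end{cases}\pmod{p_j}.$$
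Twins differ modulo some $p_j$. So $t$ is injective on each side of $\widetilde G$.

**Weights.** Each edge $e$ of $G$ gets its own prime $d_e\notin\{5,P,p_1,\dots,p_h\}$. We put $D_e=d_ep_j$ on the following edges:

- all four edges of a test on $x_j$;
- the last edge of an increment of $x_j$;
- the first edge of a decrement of $x_j$.

On all other edges, $D_e=d_e$.

It remains to choose the $d_e$. Write $\nu_j$ for the $p_j$-adic valuation. Let $s_j(y)=-1$ if $y$ is the vertex $b'$ of a test on $x_j$, and $s_j(y)=1$ otherwise. Say that $m$ *fits* $y$ if
$$m\equiv\mu(y)\pmod P,\qquad m/p_j^{\nu_j(m)}\equiv s_j(y)\pmod{p_j}\quad\text{for all }j.$$
For $e=(y,y')$, we want multiplication by $\lambda_e$ to take numbers that fit $y$ to numbers that fit $y'$. This prescribes $d_e^4$ modulo $P$ and modulo each $p_j$. The prescribed values are nonzero fourth powers, by the choice of $P$ and because $p_j\equiv1\pmod8$. Dirichlet's theorem provides the primes $d_e$. All primes in this construction can be found by search.

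### 3.3 Proof of Lemma 2.5 (Machines as graphs)

**(1)⇒(3).** The halting run gives a walk from $y_-$ to $y_+$. By the Chinese remainder theorem, choose $m_0>0$ that fits $y_-$, has $\nu_j(m_0)=4$ for all $j$, and is divisible by a high power of every $d_e$. Apply the multipliers along the walk. This gives positive integers $m_k$ that fit their vertices, with $\nu_j(m_k)=4(x_j+1)$ at each state.

Condition (1) holds modulo $P$ by the definition of $\mu$. Modulo $p_j$, both sides vanish except at the vertices $b$ and $b'$ during a zero test on $x_j$. There both sides are $1$ and $-1$, respectively.

Now return through the reversed copy, using the same integers in reverse order. Condition (1) persists because $t(\bar y)=-t(y)$. It also holds at $y_\pm$, because $\mu$ was computed in $\widetilde G$. Repeating this closed walk gives a periodic trajectory.

**(3)⇒(2).** The multipliers along a period have product $1$. The period cannot lie within one copy of $G$, since each $d_e$ occurs on only one edge of that copy. So it enters $G$ at $y_-$ and leaves at $y_+$.

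**(2)⇒(1).** By (1), every $p_j$ divides $m_k$ at every inner state vertex. At the vertex $b$ of a test on $x_j$, condition (1) shows that $\nu_j=4$ at the source of a zero test, and $\nu_j>4$ at the source of a positive test. After the initial tests, therefore, all $\nu_j$ equal $4$.

From then on, the numbers $x_j=\nu_j/4-1$ are nonnegative integers that obey every instruction on the walk. So the walk is the run of the machine, and it reaches the final state. ∎

## 4 The geometric point of view

Fix a multiplier graph. Let $\Pi$ be the product of the primes dividing its weights, and put
$$c=5\Pi,\qquad E=\{(a,b)\in\mathcal O^2\text{ primitive}:|ab|\le c\}.$$
The set $E$ is finite, with entries of modulus at most $c$.

All implied constants below depend only on $c$ and are computable. We use a positive integer $M$, which is assumed to exceed finitely many computable bounds depending only on $c$.

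Geodesics close to the one from $0$ to $\infty$ are described by the functions
$$F_{\varepsilon,\eta}(a,b)=\frac{|a+b\varepsilon|\,|b-a\eta|}{|1+\varepsilon\eta|},$$
where the small parameters $\varepsilon$ and $\eta$ measure the displacement of the two ends.

### 4.1 Gates

Let $D\mid\Pi$, $r=D^2/\Pi$ and $\kappa=\pm1$. The *gate* $T(D,\kappa)$ consists of the primitive vectors $(a,b)$ with
$$\frac ab\in\Big\{\pm5r,\ \ \pm\frac{4+3i}5\,r,\ \ \pm\frac r{3-4i},\ \ \frac{\kappa r}5\Big\}.$$
In lowest terms, $r=D/(\Pi/D)$ and $(4+3i)/5=i(2-i)/(2+i)$. So $|ab|=c$ on the whole gate. Put
$$\varepsilon_0=150-109i,\qquad\eta_0=6-83i.$$

**Lemma 4.1 (Passing a gate).** *Let $0<\delta=\max(|\varepsilon|,|\eta|)\le2/M$.*

*(i) If $F_{\varepsilon,\eta}\ge c-\delta^2$ on $T(D,\kappa)$, then there is a real $\tau$ with $\kappa\tau>0$, $|\tau|\asymp\delta$ and*
$$(\varepsilon,\eta)=\tau\,(r\varepsilon_0,\ \eta_0/r)+O(\tau^2).$$

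*(ii) If $(\varepsilon,\eta)=\tau(r\varepsilon_0,\eta_0/r)+O(|\tau|^3)$ with $\tau$ real, $\kappa\tau>0$ and $\tau=O(1/M)$, then $F_{\varepsilon,\eta}\ge c+\tau^2$ on $T(D,\kappa)$.*

*Proof.* For a vector of the gate, write $a/b=r\zeta$, $A=\varepsilon/(r\zeta)$ and $B=\eta r\zeta$. Then
$$\log\frac{F_{\varepsilon,\eta}(a,b)}c=\log\left|\frac{(1+A)(1-B)}{1+AB}\right|=\operatorname{Re}(A-B)-\tfrac12\operatorname{Re}\big[(A+B)^2\big]+O(\delta^3).\tag2$$
Replacing $\zeta$ by $-\zeta$ changes the sign of the linear term and preserves the quadratic term. For $(\varepsilon,\eta)=(r\varepsilon_0,\eta_0/r)$ the values are:

| $\zeta$ | $A$ | $B$ |
|---|---|---|
| $5$ | $30-109i/5$ | $30-415i$ |
| $(4+3i)/5$ | $(273-886i)/5$ | $(273-314i)/5$ |
| $1/(3-4i)$ | $14-927i$ | $14-9i$ |
| $1/5$ | $750-545i$ | $(6-83i)/5$ |

In the first three rows, $\operatorname{Re}(A-B)=0$ and $\operatorname{Re}[(A+B)^2]<-10^4$. In the last row, $\operatorname{Re}(A-B)>700$. With (2), this proves (ii).

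For (i), the three opposite pairs force the three linear terms to be $O(\delta^2)$. Write $\varepsilon/r=X_1+iX_2$ and $r\eta=Y_1+iY_2$. These terms vanish exactly when
$$X_1=25Y_1,\qquad4X_1+3X_2=4Y_1-3Y_2,\qquad25(3X_1+4X_2)=3Y_1-4Y_2.$$
A solution with $Y_1=0$ is zero, so the solutions form the real line through $(\varepsilon_0,\eta_0)$. This gives the asserted expansion with $|\tau|\asymp\delta$. The condition at $\zeta=\kappa/5$ then gives $\kappa\tau>0$. ∎

### 4.2 Tunnels

The next lemma says that removing the spheres of $E$ opens only one passage.

**Lemma 4.2 (Rigidity).** *There is a computable $M_0=M_0(c)$ with the following property. Let $g$ be a complex binary quadratic form of discriminant $1$ whose coefficients have modulus at most $30c^2$. Suppose that $g(u)=0$ or $|g(u)|\ge c-\frac14$ for every primitive $u\notin E$ with entries of modulus at most $M_0$. Then*
$$g(a,b)=\pm\frac{(a+b\varepsilon)(b-a\eta)}{1+\varepsilon\eta}\qquad\text{with}\quad|\varepsilon|,|\eta|\le\frac1{10c}.$$

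*Proof.* We first show that $g=\pm ab$ if the hypothesis holds for all primitive $u\notin E$.

By Minkowski's theorem, every $\xi\notin\mathbb Q(i)$ has infinitely many reduced approximants with $|\xi-p/q|\le2/|q|^2$. If such a $\xi$ were a root of $g$, infinitely many primitive vectors would satisfy $0<|g|\le3$. This is impossible because $E$ is finite. So both roots of $g$ lie in $\mathbb Q(i)\cup\{\infty\}$.

Let $v=(a,b)$ be a primitive zero of $g$, and suppose $ab\ne0$. Complete it to a basis by $w=(a',b')$ with determinant $1$. Then $g(kv+w)=\pm(k-\beta)$ for some $\beta\in\mathbb C$. Let $k_*$ be a Gaussian integer nearest to $\beta$, and consider
$$k\in\{k_*+(c-1),\ \ k_*-(c-1),\ \ k_*+i(c-1)\}.$$
For all three values, $0<|k-\beta|<c-\frac14$, so $kv+w\in E$.

These values are at least $\sqrt2(c-1)$ apart. Hence one of them has distance at least $(c-1)/\sqrt2$ from both $-a'/a$ and $-b'/b$. For this value,
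$$|(ka+a')(kb+b')|\ge\tfrac12(c-1)^2>c,$$
a contradiction. So the zeros of $g$ lie on the coordinate axes, and $g=\pm ab$.

If no $M_0$ existed, a sequence of counterexamples would have a subsequence converging to $\pm ab$. But forms of discriminant $1$ near $\pm ab$ satisfy the conclusion. So $M_0$ exists. For each candidate $M_0$, the lemma is a first-order statement about real numbers. Tarski's decision procedure therefore finds $M_0$ by search. ∎

### 4.3 The congruence set

Put
$$K=|\varepsilon_0\eta_0|^2,\qquad\omega_V=K/\eta_0,\qquad\omega_W=\Pi^2K/\varepsilon_0.$$
These are Gaussian integers. Write $\omega(y)=\omega_V$ for $y\in V$ and $\omega(y)=\omega_W$ for $y\in W$. Let $M$ be a large multiple of $c^4KN$, with $M>M_0+2c^2+1$.

A *frame* is a matrix $\gamma\in SL_2(\mathcal O)$ congruent to the identity modulo $M$. Let $v,w$ be its columns. We say that $\gamma$ *lies over* the edge with endpoints $y\in V$ and $y'\in W$ if
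$$v\equiv(1,M\sigma'),\qquad w\equiv(M\sigma,1)\pmod{M^2},$$
where
$$\sigma'\equiv\omega_W\,t(y)\pmod{\omega_WN},\qquad\sigma\equiv\omega_V\,t(y')\pmod{\omega_VN}.\tag3$$
We then also say that $v$ lies over $y$ and $w$ over $y'$. These vertices are unique because the labels are injective.

Give each edge $e$ the gate $T_e=T(D_e,\kappa_e)$, where $\kappa_e=1$ if $e$ points from $W$ to $V$, and $\kappa_e=-1$ otherwise. For Theorem 2.6(b) only, put $T_e=\emptyset$ on the two edges at the terminals.

A primitive vector is *removed* if it is congruent modulo $M^2$ to $\gamma u$, where $\gamma$ lies over some edge $e$ and $u\in E\setminus T_e$. Let $R$ be the set of primitive vectors that are not removed. This is a computable congruence set with modulus $n=M^2$.

**Lemma 4.3.** *Let $\gamma$ be a frame with columns $v,w$.*

*(i) If $\gamma$ lies over $e$ and $u\in E$, then $\gamma u\in R$ if and only if $u\in T_e$.*

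*(ii) Suppose that $v+w$ is removed, and that one of $v,w$ is removed or equals $(1,0)$. Then $\gamma$ lies over an edge.*

*Proof.* Distinct elements of $E$ are incongruent modulo $M$. So if $u\in E$ and $\gamma u$ is removed, then $\gamma u\equiv\tilde\gamma u\pmod{M^2}$ for some $\tilde\gamma$ over an edge $\tilde e$ with $u\notin T_{\tilde e}$.

(i) Only the case $u=(a,b)\in T_e$ needs proof. If $\gamma u$ were removed, we would have $b(\sigma-\tilde\sigma)\equiv a(\sigma'-\tilde\sigma')\equiv0\pmod M$. Both $a$ and $b$ divide $c^2$, so (3) gives $\tilde e=e$. This contradicts $u\in T_e$.

(ii) The assumption on $v$ or $w$ shows that one diagonal entry of $\gamma$ is $1$ modulo $M^2$. So is the other, since $\det\gamma=1$. The congruence $\gamma(1,1)\equiv\tilde\gamma(1,1)$ now gives $\gamma\equiv\tilde\gamma\pmod{M^2}$. ∎

### 4.4 Chains

Fix $x\in\mathbb C$. For $u=(p,q)$, write $\ell(u)=p-xq$ and $q(u)=q$. Then $f_x=\ell q$ has discriminant $1$, and
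$$\det(u,u')=\ell(u)q(u')-\ell(u')q(u).\tag4$$

A *chain* for $x$ is a finite or infinite sequence $v_0,v_1,\dots$ with the following properties:

- Each pair $v_{k-1},v_k$ forms, in some order, the columns of a frame $\gamma_k$.
- At each inner index, $v_{k+1}=v_{k-1}+n_kv_k$ with $n_k\in M\mathcal O\setminus\{0\}$.
- The numbers $\alpha_k=-\ell(v_k)/\ell(v_{k-1})$ and $\beta_k=q(v_{k-1})/q(v_k)$ satisfy $\delta_k:=\max(|\alpha_k|,|\beta_k|)\le2/M$.
- If the sequence is finite, its last vector is a zero of $\ell$.

The recursion and (4) give
$$\frac1{\alpha_k}=n_k+\alpha_{k+1},\qquad\frac1{\beta_{k+1}}=n_k+\beta_k,\qquad|f_x(av_k+bv_{k-1})|=F_{\beta_k,\alpha_k}(a,b).\tag5$$

For example, let $x=[n_0;n_1,n_2,\dots]$ be a continued fraction with all $n_k\in M\mathcal O$ and $n_k\ne0$ for $k\ge1$. Its convergents form a chain with $v_0=(1,0)$ and $v_1=(n_0,1)$. We call such a chain *standard*.

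**Lemma 4.4 (Good approximants lie along the chain).** *If $x$ has a standard chain, then every primitive $u$ with $0<|f_x(u)|\le c+\frac1{4c}$ lies in some set $\gamma_kE$.*

*Proof.* The ratios $|q(v_k)/\ell(v_k)|$ increase from $0$ to $\infty$. Choose $k$ such that $|q(u)/\ell(u)|$ lies between the ratios at $k-1$ and $k$, and write $u=av_k+bv_{k-1}$. By (4),
$$|a|\le2|\ell(v_{k-1})q(u)|,\qquad|b|\le2|\ell(u)q(v_k)|.$$
Since $|\ell(v_{k-1})q(v_k)|=|1+\alpha_k\beta_k|^{-1}$, we get $|ab|\le5|f_x(u)|$.

If $|ab|>c$, then $|ab|\ge\sqrt{c^2+1}>c+\frac1{3c}$. But then $a$ and $b$ are bounded in terms of $c$, and (5) gives $|f_x(u)|=|ab|+O(1/M)$. This contradicts the assumption on $u$. ∎

**Lemma 4.5 (Badly approximable numbers follow the graph).**

*(i) If $x\notin\mathbb Q(i)$ and $L_R(x)\ge c$, then $x$ has an infinite chain whose frames all lie over edges.*

*(ii) If $x\in\mathbb Q(i)$ and $C_R(x)\ge c$, then $x$ has a finite chain with $v_0=(1,0)$ whose frames all lie over edges.*

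### 4.5 Proof of Lemma 4.5 (Badly approximable numbers follow the graph)

There is $\rho>0$ such that every $u\in R$ with $|\ell(u)|<\rho$ satisfies $f_x(u)=0$ or $|f_x(u)|\ge c-\frac14$. In case (ii), take $\rho=\infty$. In case (i), we start so far out that all vectors used below have $|\ell|<\rho$. This is possible because $|\ell(v_k)|$ will decrease, and each step uses only vectors with $|\ell|=O(|\ell(v_k)|)$.

We can therefore use two facts:

- **(A)** A primitive vector with $0<|f_x|\le3$ is removed. Hence it is congruent modulo $M$ to an element of $E$.
- **(B)** If $\gamma$ is a frame and the coefficients of $f_x\circ\gamma$ have modulus at most $30c^2$, then Lemma 4.2 applies to $f_x\circ\gamma$.

Fact (B) holds because a vector $u\notin E$ with entries at most $M_0$ is not congruent modulo $M$ to an element of $E$. So $\gamma u\in R$ whenever such a $u$ is primitive.

**The first frame in case (i).** Choose a primitive $u$ with $|f_x(u)|\le2$ and $|q(u)|$ very large. Choose $u'$ with $\det(u,u')=1$ and $|q(u')|\le|q(u)|$. By (4), $|\ell(u')q(u)|\le3$. Hence $0<|f_x(u')|\le3$, and the coefficients of $f_x$ in the basis $u,u'$ have modulus at most $5$.

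By (A), $u$ and $u'$ are congruent modulo $M$ to vectors $u_0,u_0'\in E$. Their determinant is congruent to $1$, and so equals $1$. Thus $\gamma=(u,u')(u_0,u_0')^{-1}$ is a frame to which (B) applies. Name its columns $v_0,v_1$ in the order that makes $|\alpha_1|,|\beta_1|\le1/(10c)$.

**The first frame in case (ii).** Choose $j\in\mathcal O$ with $1\le|x-j|\le2$. By (A) applied to $(j,1)$, there is $n_0\in M\mathcal O$ with $|j-n_0|\le c$. For $v_0=(1,0)$ and $v_1=(n_0,1)$, we have $\beta_1=0$ and $|\alpha_1|\le c+2$. Then (B) gives $|\alpha_1|\le1/(10c)$.

**The next frame.** Suppose $|\alpha_k|,|\beta_k|\le1/(10c)$. If $\alpha_k=0$, stop. Otherwise choose $j\in\mathcal O$ with $1\le|1/\alpha_k-j|\le2$. By (5),
$$0<|f_x(v_{k-1}+jv_k)|\le3.$$
So (A) gives $n_k\in M\mathcal O$ with $|j-n_k|\le c$. We have $n_k\neq0$ because $|1/\alpha_k|\ge10c$.

Put $v_{k+1}=v_{k-1}+n_kv_k$. Then $|\beta_{k+1}|\le2/M$ and $|\alpha_{k+1}|\le c+2$, so (B) applies to the new frame. Compare the linear factors in Lemma 4.2 with $a+b\beta_{k+1}$ and $b-a\alpha_{k+1}$. Since $\beta_{k+1}$ is small, we obtain $|\alpha_{k+1}|\le1/(10c)$. The construction therefore continues.

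By (5), the bounds improve to $|\alpha_k|,|\beta_{k+1}|\le2/M$. In case (i) we discard the first vector and have an infinite chain. In case (ii) the process stops, since the numbers $\ell(v_k)$ decrease geometrically within a lattice.

Finally, $v_{k-1}+v_k$ is removed by (A). So is $v_{k-1}$, unless it equals $(1,0)$. By Lemma 4.3(ii), each $\gamma_k$ lies over an edge. ∎

### 4.6 From chains to trajectories

Consider a chain whose frames lie over edges, and let $v_k$ lie over $y_k$. Then $(y_k)$ is a walk in the graph, so far without regard to direction. Reducing the recursion modulo $M^2$ and using (3), we find
$$n_k=M\omega(y_k)\,m_k,\qquad m_k\in\mathcal O,\qquad m_k\equiv t(y_{k+1})-t(y_{k-1})\pmod N.\tag6$$
Conversely, given a walk and one frame over it, partial quotients satisfying (6) keep the subsequent frames over that walk.

Let $\gamma_k$ lie over an edge $e$ with $T_e\neq\emptyset$, and suppose that $k-1$ and $k$ are inner indices. Write $n_V,m_V$ and $n_W,m_W$ for the data (6) at its two ends. Put $\chi=1$ if the walk crosses $e$ from $W$ to $V$, and $\chi=-1$ otherwise. The crossing follows the direction of $e$ exactly when $\chi=\kappa_e$.

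**Lemma 4.6 (Exact multiplication).**

*(i) If $|f_x|\ge c-\delta_k^2$ on $\gamma_kT_e$, then $m_V$ and $m_W$ are real with sign $\chi\kappa_e$. They are $O(1/\delta_k)$, and $m_V=D_e^4\,m_W$.*

*(ii) Suppose that $\chi=\kappa_e$, that $m_V=D_e^4m_W>0$, and that $\beta_{k-1},\alpha_{k+1}=O(1/|n_k|)$. Then $|f_x|\ge c+\tau^2$ on $\gamma_kT_e$, where $|\tau|\asymp1/|n_k|$.*

*Proof.* By (5), $|f_x\circ\gamma_k|=F_{\varepsilon,\eta}$, where $(\varepsilon,\eta)=(\beta_k,\alpha_k)$ if $\chi=1$, and $(\varepsilon,\eta)=(-\alpha_k,-\beta_k)$ if $\chi=-1$. In both cases
$$(1/\varepsilon,\ 1/\eta)=\chi\,(n_W,n_V)+O\big(|\beta_{k-1}|+|\alpha_{k+1}|\big).\tag7$$

(i) Let $r=D_e^2/\Pi$. Combining Lemma 4.1(i) with (6) and (7) gives
$$MK\,r\Pi^2m_W=\chi/\tau+O(1),\qquad MK\,m_V/r=\chi/\tau+O(1).$$
Since $r^2\Pi^2=D_e^4$, the quantities $\operatorname{Im}m_V$, $\operatorname{Im}m_W$ and $m_V-D_e^4m_W$ are $O(1/M)$. They lie in $\mathcal O$, so they vanish. The sign and the size follow from $\kappa_e\tau>0$ and $|\tau|\asymp\delta_k$.

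(ii) Define $\tau$ by the two equations above without their error terms. Then (7) gives $(\varepsilon,\eta)=\tau(r\varepsilon_0,\eta_0/r)+O(|\tau|^3)$, and Lemma 4.1(ii) applies. ∎

### 4.7 Proof of Theorem 2.6(a) (The Hurwitz constant)

**We always have $H(R)\ge c$.** Choose $n_0$ and $n_1\ne0$ in $M\mathcal O$ such that the frame $\gamma_2$ of the standard chain lies over a given edge. Put $n_k=kM^2$ for $k\ge2$. All later frames then lie over the same edge, and $\delta_k\to0$. By Lemmas 4.3(i) and 4.4, the number $x=[n_0;n_1,\dots]$ has $L_R(x)=c$.

**A periodic trajectory gives $H(R)>c$.** Index the trajectory so that $y_0\in V$. Choose $n_0$ and $n_1\neq0$ such that $\gamma_2$ lies over $(y_1,y_2)$, and define $n_k$ by (6) for $k\ge2$. From then on, consecutive partial quotients have comparable size. So Lemma 4.6(ii) applies for $k\ge4$.

The $n_k$ are bounded, so $|f_x|$ exceeds $c$ by a fixed amount on all these gates. By Lemmas 4.3(i) and 4.4, only finitely many other vectors of $R$ have $|f_x|\le c+\frac1{4c}$. Hence $L_R(x)>c$.

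**The converse.** Let $L_R(x)\ge c$, and take the chain of Lemma 4.5(i). The gate in $\gamma_k$ belongs to $R$, and $|f_x|=c+O(\delta_k)$ on it. Thus $L_R(x)\le c+O(1/M)$, which shows $H(R)<c+1$. There are two cases.

1. Suppose $\liminf\delta_k=0$. Then $L_R(x)=c$. Moreover, $f_x(v_k)=O(\delta_k)$, so $x$ is not quadratic by Liouville's inequality.

2. Suppose $\liminf\delta_k>0$. Then the hypothesis of Lemma 4.6(i) holds for all large $k$, and the $m_k$ are eventually bounded rational integers. Consecutive edges share an $m_k$, so these integers all have the same sign.

   Some triple $(y_{k-1},y_k,m_k)$ occurs twice. Repeat the segment between the two occurrences. If the sign is positive, this is a periodic trajectory. If it is negative, reverse the walk and replace $m_k$ by $-m_k$ to obtain one.

Without a periodic trajectory, only the first case occurs. ∎

### 4.8 Proof of Theorem 2.6(b) (Rational numbers)

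Let $y_-=y_0,\dots,y_J=y_+$ be a trajectory. Choose $n_0$ such that $v_1=(n_0,1)$ lies over $y_1$. Define $n_1,\dots,n_{J-1}$ by (6), and put $x=[n_0;n_1,\dots,n_{J-1}]$.

The first and last edges have no gates. Lemma 4.6(ii) applies to all other edges, since consecutive partial quotients are comparable and $\beta_1=\alpha_J=0$. By Lemmas 4.3(i) and 4.4, $C_R(x)\ge c$.

The vector $v_J$ of $x$ is congruent to $(M\sigma,1)$ modulo $M^2$, with $\omega_VN\mid\sigma$. Replacing $n_0$ by $n_0-M\sigma$ preserves (3) and makes $v_J\equiv(0,1)\pmod{M^2}$.

Conversely, let $x=p/q$ with $(p,q)\equiv(0,1)\pmod{M^2}$ and $C_R(x)\ge c$. The chain of Lemma 4.5(ii) ends with a unit multiple of $(p,q)$. The unit is $1$, because this vector is a column of a frame. So the walk starts at $y_-$ and ends at $y_+$.

Consider the part of the walk from its last visit to $y_-$ to its next visit to $y_+$. All its edges except the first and last have gates, so Lemma 4.6(i) applies to them. The first gated edge is crossed forward, because no gated edge enters the successor of $y_-$. Hence all $m_k$ on this part are positive, and all its edges are crossed forward. It is a trajectory from $y_-$ to $y_+$. ∎

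## 5 Coda: The real line

Equation (2) shows where the third dimension is used. Two opposite spheres leave room for a nearby geodesic when $\operatorname{Re}[(A+B)^2]<0$, that is, when the geodesic can slip sideways between them. For real $A$ and $B$, the quadratic term has the wrong sign. Two tangent horocycles let only their common tangent pass, so this construction of a gate fails in the hyperbolic plane.

**Question 5.1.** Is there an algorithm that decides, for a congruence set in $\mathbb Z^2$ and a rational number $c$, whether the Hurwitz constant for real numbers equals $c$?

Our sets $R$ consist of many cusps of a congruence cover, and the proof uses the freedom to choose them.

**Question 5.2.** Does Theorem 2.1 remain true if $R$ is required to be a single orbit of a finite-index subgroup of $SL_2(\mathbb Z[i])$, up to units?
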